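\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\begin{document}
\title{The strength of an ultrafilter Reinhardt cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Without the Axiom of Choice, we show that a single ultrafilter Reinhardt cardinal is
    equiconsistent with a Reinhardt cardinal. More precisely, if the universe embeds elementarily
    into an inner model that is closed under wellordered sequences and contains all ultrafilters
    on ordinals, then the embedding restricts to a Reinhardt embedding of an inner model.
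    The same holds if the target contains the triple powerset of every ordinal.
    Goldberg obtained Reinhardt cardinals from a proper class of weakly Reinhardt cardinals
    and asked whether one suffices. Our theorem gives a positive answer whenever the target model
    is closed under wellordered sequences.
\end{abstract}

\section{Introduction}
Let \(P^n(X)\) denote the \(n\)-th iterated powerset of \(X\), and let
\(P^n(\Ord) = \bigcup_{\alpha\in \Ord}P^n(\alpha)\). We work in von Neumann--Bernays--G\"odel
set theory (NBG) without the Axiom of Choice, and by a cardinal we mean an initial ordinal.
A cardinal is \textit{Reinhardt} if it is the critical point of an elementary embedding \(j : V\to V\).

Under the Axiom of Choice, \(V\) is the only inner model containing every set of ordinals, so Kunen's
theorem \cite{Kunen} rules out nontrivial embeddings into such models. Without choice, one obtains
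a range of apparently weaker forms of Reinhardt's axiom. The critical point of an elementary
embedding \(j : V\to M\) is called
\begin{itemize}
    \item \textit{uniformly supercompact} if \(M\) is closed under wellordered sequences,
    \item \textit{ultrafilter Reinhardt} if in addition \(M\) contains every ultrafilter on an ordinal,
    \item \textit{weakly Reinhardt} if \(P^2(\Ord)\subseteq M\).
\end{itemize}
The first notion is due to Schweber \cite{Schweber}, who asked for its consistency strength. The other two
were introduced by Goldberg \cite{Inner} in response. Our main theorem determines the strength of the second:
\begin{thm*}
    Suppose \(j : V\to M\) is a nontrivial elementary embedding and one of the following holds:
    \begin{enumerate}[(1)]
        \item \(M\) is closed under wellordered sequences and contains every ultrafilter on an ordinal.
        \item \(P^3(\Ord)\subseteq M\).
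    \end{enumerate}
    Then there is an inner model \(N\) containing all sets of ordinals such that \(j\restriction N\)
    is an elementary embedding from \(N\) to itself that is amenable to \(N\).
    In particular, \(\crit(j)\) is Reinhardt in \(N\).
\end{thm*}
This follows from Lemma \ref{lma:rich} and Theorem \ref{thm:main}. The resulting equiconsistencies are listed in
Corollary \ref{cor:equicon}, and an outline of the proof follows Definition \ref{def:frame}.

The closest earlier result is the main theorem of \cite{Inner}. It applies to ultrafilter
Reinhardt cardinals as well, since these are weakly Reinhardt.
\begin{thm}[Goldberg]\label{thm:goldberg}
    A proper class of weakly Reinhardt cardinals yields an inner model that has a proper
    class of Reinhardt cardinals.\qed
\end{thm}
Goldberg first finds a cardinal \(\nu\) such that the \(\nu\)-complete ultrafilters on each ordinal can be
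wellordered. He then takes an embedding with critical point above \(\nu\), whose extender can therefore be coded
by ordinals. If only one embedding is available, nothing places such a \(\nu\) below its critical point.
The first question of \cite{Inner} asks whether one weakly Reinhardt cardinal is equiconsistent
with one Reinhardt cardinal.

The theorem above settles this problem for ultrafilter Reinhardt cardinals, that is, for weakly Reinhardt
embeddings whose targets are closed under wellordered sequences. It also settles it for embeddings that capture one more
powerset. We do not settle the question in its literal form, where neither assumption is made.
Section \ref{section:questions} identifies the two steps at which we need more.

A local analog of the theorem is known. Goldberg \cite{Even} showed that an embedding into a model closed under
\(V_{\lambda+1}\)-sequences, where \(\lambda\) is the supremum of the critical sequence, is equiconsistent with an
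embedding from \(V_{\lambda+2}\) to itself; see also Schlutzenberg \cite{Schlutzenberg}.
Like that result, ours takes no position on the consistency of the axioms involved. (A refutation of
Reinhardt cardinals is claimed in the preprint \cite{McCallum}, which we have not verified and do not use.)

The method comes from Goldberg's work on the choiceless continuum problem \cite{Continuum}.
The key idea there is that the action of an embedding on \(P(\eta)\) can be recovered from a short initial segment
of the embedding together with a sequence of ordinals. For this, one factors each derived ultrafilter into an ultrafilter on a small
ordinal and a remainder that is indexed by an ordinal. In \cite{Continuum}, the factorization takes place at a rank reflecting
cardinal above a rank Berkeley cardinal, and it relies on the wellordered collection lemma. Our hypotheses do not
obviously supply these, so we prove a local version that needs no form of choice (Theorem \ref{thm:factor}).
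We also adapt the counting arguments of \cite[Sections 5 and 7]{Continuum}.
A transfinite recursion then combines these tools, and a reflection argument shows that it halts in
fewer than \(\crit(j)\) steps. No result from these papers is assumed in the proofs.

\section{Background: an inner model fixed by the embedding}
Since an ordinal is a set of ordinals, \(P(\Ord)\subseteq P^2(\Ord)\subseteq P^3(\Ord)\).
Using G\"odel's pairing function, a wellordered sequence of elements of \(P(\Ord)\) can be coded by a single
element of \(P(\Ord)\). The same holds for each \(P^n(\Ord)\) by induction: code \(\langle x_i : i < \delta\rangle\) by the
set of codes for the pair \((0,\delta)\) and the pairs \((1+i,y)\) with \(y\in x_i\). Consequently a function whose
domain and range are subsets of \(P^n(\Ord)\) can be coded by an element of \(P^{n+1}(\Ord)\).
These codings are absolute to inner models and commute with elementary embeddings, and we identify objects with their codes.
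Likewise, for an infinite ordinal \(\theta\), we identify subsets of \(\theta\times\theta\) with subsets of \(\theta\)
by means of a bijection definable from \(\theta\).

\begin{defn}
    An inner model \(M\) is \textit{rich} if \(P^2(\Ord)\subseteq M\) and every wellordered sequence of elements of
    \(M\cap P^3(\Ord)\) belongs to \(M\).
\end{defn}

\begin{lma}\label{lma:rich}
    Under either hypothesis of the main theorem, \(M\) is rich.
    \begin{proof}
        Under (2), this is immediate from the coding of sequences. Under (1), we repeat an argument from \cite{Inner}.
        Fix an ordinal \(\alpha\). By closure, \(P(\alpha)\subseteq M\). For \(\xi < j(\alpha)\), the ultrafilter
        \(D_\xi = \{B\subseteq\alpha : \xi\in j(B)\}\) belongs to \(M\), and hence so does the sequence of these ultrafilters.
        Since \(j(B) = \{\xi : B\in D_\xi\}\), we have \(j\restriction P(\alpha)\in M\). So any \(A\subseteq P(\alpha)\)
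        belongs to \(M\), being equal to \(\{B\subseteq \alpha : j(B)\in j(A)\}\).
    \end{proof}
\end{lma}

\begin{lma}\label{lma:C}
    There is a rich inner model \(C\), definable without parameters, such that \(C^M = C\) for every rich inner model \(M\).
    \begin{proof}
        Let \(C_0 = \emptyset\), and take unions at limit stages. Let \(C_{\alpha+1}\) be the transitive closure of the set consisting of
        the definable subsets of \(C_\alpha\), the elements of \(P^2(\alpha)\), and the sequences of length at most \(\alpha\)
        of elements of \(C_\alpha\cap P^3(\alpha)\). As for \(L\), the union \(C\) of this hierarchy is a model of ZF, and it is clearly
        rich. If \(M\) is rich, then \(C_\alpha^M = C_\alpha\) by induction on \(\alpha\).
    \end{proof}
\end{lma}

For the rest of the paper, fix a nontrivial elementary embedding \(j : V\to M\) with \(M\) rich, and let \(\kappa = \crit(j)\).
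By Lemma \ref{lma:C}, \(j\) restricts to an elementary embedding from \(C\) to itself. We write \(j^n\) for the \(n\)-fold composition of this
restriction, and we let \(\lambda = \sup_{n<\omega}j^n(\kappa)\). For every \(\alpha\), the function \(j^n\restriction P(\alpha)\) belongs to \(P^2(\Ord)\)
and hence to \(C\). There is no reason to expect that \(j\restriction P^2(\alpha)\in C\).

From now on, \textit{definable} and \textit{ordinal definable} refer to definability in \(C\), and all constructions that do not mention \(j\)
are carried out in \(C\). The one exception is the phrase \textit{ordinal definable from \(j\)}, which refers to the structure \((V,\in,j)\).
The sets with this property form a class, which has a wellorder definable from \(j\).

A set is \textit{invariant} if it is ordinal definable and fixed by \(j\). Thus \(\lambda\) and the ordinals below \(\kappa\) are invariant,
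and so is any set that is definable from invariant parameters. If \(\theta\) is an invariant limit ordinal, then \(j[\theta]\) is cofinal in \(\theta\).

\section{Frames}
Our goal is to find sets that are large enough to contain codes for the restrictions of \(j\), yet small enough that these codes
determine the action of \(j\) on the sets themselves.
\begin{defn}\label{def:frame}
    A \textit{frame} is an invariant triple \((\alpha,X,*)\) such that:
    \begin{enumerate}[(1)]
        \item \(\alpha\) is an infinite ordinal, called the \textit{height} of the frame.
        \item \(P(\alpha)\subseteq X\subseteq P^3(\Ord)\), and \(*\) is a binary operation on \(X\).
        \item There is some \(a\in X\), ordinal definable from \(j\), such that \(j(x) = a*x\) for all \(x\in X\).
        Any such \(a\) is called a \textit{base point}.
    \end{enumerate}
\end{defn}
Frames imitate the odd levels of the cumulative hierarchy, over which elementary self-embeddings are definable from
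parameters by the periodicity theorem of Goldberg and Schlutzenberg \cite{Periodicity}.

The plan is to build a sequence of frames of increasing height by a recursion that takes place in \(C\) and does not mention \(j\).
At a successor stage, we raise the height past the number of ultrafilters on the previous height (Theorem \ref{thm:successor}).
At a limit stage, we jump as far as extenders can be coded by their restrictions to the earlier frames together with sequences of ordinals
(Theorem \ref{thm:limit}). If this went on for \(\kappa\) stages, then \(j\) and its iterates would provide such a coding beyond stage \(\kappa\).
By reflection, some earlier stage would already have jumped that far (Proposition \ref{prp:reflection}).
So at some stage below \(\kappa\) the jump is unbounded, and this stage yields the inner model.

Since the property of being a frame mentions \(j\), we must keep track of how frames are constructed. When a result says that an object is
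\textit{obtained uniformly} from certain data, we mean that it is the value at these data of a class function that is definable without parameters
and depends only on the result in question. Frames will always be obtained from the following lemma.

\begin{lma}\label{lma:recognition}
    Fix a formula \(\varphi\). Suppose \(\alpha\), \(X\), and \(p\) are invariant, \(\alpha\) is an infinite ordinal, and
    \(P(\alpha)\subseteq X\subseteq P^3(\Ord)\). Suppose \(a\in X\) is ordinal definable from \(j\), and for all \(x\in X\),
    \(j(x)\) is the unique \(y\) such that \(C\vDash\varphi(x,y,a,p)\).
    Then there is a frame \((\alpha,X,*)\), obtained uniformly from \(\alpha\), \(X\), and \(p\).
    \begin{proof}
        Let \(t*x\) be the unique \(y\in X\) such that \(C\vDash \varphi(x,y,t,p)\) if there is one, and let \(t*x = x\) otherwise.
    \end{proof}
\end{lma}

The next lemma shows that a frame which computes \(j\) on the ordinals below \(\theta\) gives rise to a frame of height \(\theta\).
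It rests on the identity \(B = j^{-1}[j(B)]\), as does the periodicity theorem.

\begin{lma}\label{lma:extension}
    Suppose \((\alpha,X,*)\) is a frame with base point \(a\) and \(\theta\) is an invariant limit ordinal.
    Suppose \(R\) is an invariant function on \(X\times\theta\times\theta\) whose values are partial functions from \(\theta\) to \(\theta\),
    and for all \(\beta < \theta\),
    \[R(a,\beta,j(\beta)) = j\restriction\beta\]
    Then there is a frame of height \(\theta\), obtained uniformly from \((\alpha,X,*)\), \(\theta\), and \(R\).
    \begin{proof}
        Let \(K\) be the set of pairs \((k,t)\) such that \(t\in X\), \(k : P(\theta)\to P(\theta)\), and the following hold for all
        \(B\subseteq\theta\), \(x\in X\), and \(\beta,\beta'<\theta\):
        \begin{enumerate}[(1)]
            \item \(k(\beta)\) is an ordinal less than \(\theta\).
            \item \(k(B) = \bigcup_{\xi<\theta}k(B\cap\xi)\).
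            \item \(k\big(R(x,\beta,\beta')^{-1}[B]\big) = R(t*x,k(\beta),k(\beta'))^{-1}[k(B)]\).
        \end{enumerate}
        Then \(K\) is an invariant subset of \(P^3(\Ord)\). Let \(e = j\restriction P(\theta)\). Since \(\theta\) and \(R\) are invariant,
        \((e,a)\in K\), and this pair is ordinal definable from \(j\). By Lemma \ref{lma:recognition}, applied to \(K\cup P(\theta)\),
        it suffices to define \(j\restriction K\) from \((e,a)\).

        Fix \((k,t)\in K\), and let \((k',t') = j(k,t)\). Then \((k',t')\in K\) and \(t' = a*t\). Also
        \(k'\restriction\theta = j(k\restriction\theta)\) is computed by \(e\), because \(k\restriction\theta\subseteq\theta\times\theta\).
        Suppose \(B\subseteq\beta<\theta\). Then \(B = R(a,\beta,e(\beta))^{-1}[j(B)]\) and \(k'(j(B)) = j(k(B)) = e(k(B))\).
        Applying (3) to \((k',t')\), we obtain
        \[k'(B) = R\big(t'*a,\,k'(\beta),\,k'(e(\beta))\big)^{-1}[e(k(B))]\]
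        Everything on the right has already been defined from \((e,a)\) and \((k,t)\).
        By (2), the values of \(k'\) on bounded sets determine \(k'\).
    \end{proof}
\end{lma}

\section{Counting wellfounded ultrafilters}
An ultrafilter \(U\) on an ordinal \(\alpha\) is \textit{wellfounded} if for every ordinal \(\xi\), the ultrapower \(\xi^\alpha/U\) is wellordered.
In this case, \([f]_U\) denotes the ordinal represented by \(f\). Any ultrafilter derived from \(j^n\) using an ordinal \(x\) is wellfounded,
as witnessed by the map \([f]_U\mapsto j^n(f)(x)\).

Let \(u(\alpha)\) be the supremum of the cardinalities of all wellorderable sets of wellfounded ultrafilters on \(\alpha\).
Clearly \(u\) is monotone. In this section, we bound \(u(\alpha)\) by the length of a definable sequence of subsets of \(P(\alpha)\).
The argument follows \cite[Section 7]{Continuum} and uses the Ketonen order of \cite{UA,Measurable}. We include the details because
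no form of Dependent Choice is available.

Suppose \(U\) is a wellfounded ultrafilter on \(\alpha\), \(I\in U\), and \(\langle Z_x : x\in I\rangle\) is a sequence of wellfounded
ultrafilters on \(\alpha\). Let
\[U\text{-}\lim Z_x = \{A\subseteq\alpha : \{x\in I : A\in Z_x\}\in U\}\]
This ultrafilter is wellfounded, since the map sending the class of \(f\) to \([x\mapsto[f]_{Z_x}]_U\) is order preserving.
We write \(W\prec U\) if \(W = U\text{-}\lim Z_x\) for some such sequence in which each \(Z_x\) concentrates on the ordinals below \(x\).

\begin{lma}\label{lma:ketonen}
    The relation \(\prec\) is transitive and wellfounded.
    \begin{proof}
        For \(\nu\leq\alpha\), let \(\mathcal U_\nu\) be the set of wellfounded ultrafilters on \(\alpha\) that concentrate on \(\nu\).
        This set is closed downwards under \(\prec\).

        Suppose \(W'\prec W\prec U\), as witnessed by \(W = U\text{-}\lim Z_x\) and \(W' = W\text{-}\lim Y_y\).
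        For \(U\)-almost all \(x\), the limit \(Z'_x = Z_x\text{-}\lim Y_y\) is defined, and then \(Z'_x\prec Z_x\), so \(Z'_x\in\mathcal U_x\).
        Moreover \(W' = U\text{-}\lim Z'_x\). This proves transitivity.

        We show by induction on \(\nu\) that \(\prec\) is wellfounded on \(\mathcal U_\nu\). For \(x<\nu\), let \(r_x\) be the rank function on
        \(\mathcal U_x\). Fix \(U\in\mathcal U_\nu\). For \(W\prec U\), let \(\rho(W)\) be the least value of \([x\mapsto r_x(Z_x)]_U\) over all
        sequences witnessing \(W\prec U\). By the previous paragraph, \(W'\prec W\prec U\) implies \(\rho(W')<\rho(W)\).
        So \(\prec\) is wellfounded below each \(U\in \mathcal U_\nu\), and by transitivity it is wellfounded on \(\mathcal U_\nu\).
    \end{proof}
\end{lma}

\begin{thm}\label{thm:count}
    Suppose \(\alpha\geq\lambda\) is an invariant ordinal. Then there is a sequence \(\langle A_\xi : \xi<\delta\rangle\) of distinct subsets of
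    \(P(\alpha)\), obtained uniformly from \(\alpha\), such that \(\delta\) is a limit ordinal and \(|\delta|\geq\max(\alpha^+,u(\alpha))\).
    \begin{proof}
        Let \(I = \{x<\alpha : j(x) = x\}\). We first observe that for any wellfounded ultrafilter \(U\) on \(\alpha\):
        \begin{enumerate}[(a)]
            \item If \(I\in j(U)\), then \(j(U) = U\).
            \item If \(I\notin j(U)\), then \(U\prec j(U)\).
        \end{enumerate}
        For (a), note that \(j(A)\cap I = A\cap I\) for all \(A\subseteq\alpha\). For (b), let \(D_x = \{A\subseteq\alpha : x\in j(A)\}\).
        The sequence \(\langle D_x : x<\alpha\rangle\) belongs to \(C\), and \(U = j(U)\text{-}\lim D_x\). If \(x\notin I\), then \(x<j(x)\), so
        \(D_x\) concentrates on the ordinals below \(x\).

        For each \(\zeta\) in the range of the rank function of \(\prec\), let \(\mathcal F_\zeta\) be the intersection of all ultrafilters of rank \(\zeta\).
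        We claim that there is no \(\lambda\)-sequence of distinct wellfounded ultrafilters extending \(\mathcal F_\zeta\).
        Otherwise let \(\zeta\) be the least counterexample, so that \(\zeta\) and \(\mathcal F_\zeta\) are invariant.
        If \(U\) has rank \(\zeta\), then so does \(j(U)\), and hence \(I\in j(U) = U\) by (b) and (a). Thus \(I\in\mathcal F_\zeta\).
        If \(U\) is any wellfounded ultrafilter extending \(\mathcal F_\zeta\), then \(j(U)\) also extends \(\mathcal F_\zeta\), so \(j(U) = U\) by (a).

        Now let \(\vec U = \langle U_\beta : \beta<\lambda\rangle\) be a sequence of distinct wellfounded extensions of \(\mathcal F_\zeta\),
        and let \(W = j(\vec U)_\kappa\). Then \(W\) extends \(\mathcal F_\zeta\), so \(j(W) = W\in\ran(j(\vec U))\).
        It follows that \(W = U_\beta\) for some \(\beta\). But then \(j(\vec U)_{j(\beta)} = j(W) = W\), so \(j(\beta) = \kappa\), which is impossible.
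        This proves the claim.

        Let \(\langle A_\xi : \xi<\delta\rangle\) first list the filters \(\mathcal F_\zeta\) in order of first appearance, and then list, for each
        \(\nu<\alpha^+\), the set of subsets of \(\alpha\) coding a reflexive wellorder of type \(\nu\). The latter sets are distinct and are not filters.
        So \(\delta\) is a limit ordinal and \(|\delta|\geq\alpha^+\).

        Given a wellordered set of wellfounded ultrafilters on \(\alpha\), partition it by sending an ultrafilter of rank \(\zeta\) to \(\mathcal F_\zeta\).
        By the claim, each piece has ordertype less than \(\lambda\). The set therefore injects into \(\delta\times\lambda\), and so \(u(\alpha)\leq|\delta|\).
    \end{proof}
\end{thm}

\section{The successor stages}
To pass the ordinal \(\delta\) of Theorem \ref{thm:count}, we show that \(j\restriction\delta\) is the ultrapower map of a short extender.
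This adapts the argument that bounds the odd Lindenbaum numbers of inner models in \cite[Section 5]{Continuum}.

\begin{thm}\label{thm:successor}
    Suppose \((\alpha,X,*)\) is a frame and \(\alpha\geq\lambda\). Then there is a frame, obtained uniformly from \((\alpha,X,*)\),
    whose height is a cardinal \(\alpha'>\alpha\) with \(u(\alpha)\leq\alpha'\).
    \begin{proof}
        Fix a base point \(a\). Let \(\tau\) be the least ordinal that is not the range of an ordinal definable partial function on \(X^{<\omega}\).
        Since \(\omega\subseteq X\), \(\tau\) is a limit ordinal. For \(\beta<\tau\), let \(\varphi_\beta\) be the least ordinal definable partial function
        from \(X^{<\omega}\) onto \(\beta\). The sequence of these functions is invariant, so for \(x\in\dom(\varphi_\beta)\),
        \[j(\varphi_\beta(x)) = \varphi_{j(\beta)}(a*x)\]
        where \(*\) acts on tuples coordinatewise. Let \(R(t,\beta,\beta')\) be the set of all pairs \((\varphi_\beta(x),\varphi_{\beta'}(t*x))\) for which both
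        terms are defined, provided this set is a function, and let it be empty otherwise. Then \(R(a,\beta,j(\beta)) = j\restriction\beta\).
        Lemma \ref{lma:extension} now yields a frame \((\tau,X',*')\). Fix a base point \(a'\) for it.

        Let \(\langle A_\xi : \xi<\delta\rangle\) be the invariant sequence given by Theorem \ref{thm:count}. For \(\xi<\delta\), let \(S_\xi\) consist of \(\xi\)
        together with all \(\zeta<\delta\) such that for some \(t\in X\),
        \[A_\zeta = \{B\subseteq\alpha : t*B\in A_\xi\}\]
        Taking \(t = a\) and using \(j(A_\xi) = A_{j(\xi)}\), we see that \(\xi\in S_{j(\xi)}\).
        Let \(h_\xi : \tau_\xi\to S_\xi\) be the increasing enumeration. Since the sets \(A_\zeta\) are distinct, \(S_\xi\) is the range of an ordinal definable
        partial function on \(X^{<\omega}\), and hence \(\tau_\xi<\tau\). Note that \(j(h_\xi) = h_{j(\xi)}\).

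        For \(\xi<\delta\) and \(\nu<j(\tau_\xi)\), let \(v(\xi,\nu) = h_{j(\xi)}(\nu)\). Since \(\xi\in S_{j(\xi)}\) for all \(\xi\), the range of \(v\) is \(\delta\).
        Moreover, \(v(\xi,\nu)\leq v(\xi',\nu')\) if and only if
        \[(\nu,\nu')\in j\big(\{(\mu,\mu')\in\tau_\xi\times\tau_{\xi'} : h_\xi(\mu)\leq h_{\xi'}(\mu')\}\big)\]
        So the domain of \(v\) and the prewellorder it induces are definable from \(j\restriction P(\tau)\) and invariant parameters.
        Hence so is \(v\), which is the rank function of this prewellorder. Finally, for \(\xi<\delta\),
        \[j(\xi) = v\big(\xi,j(h_\xi^{-1}(\xi))\big)\]
        It follows that \(j\restriction\delta\) is definable from \(a'\) and the two frames, by a fixed formula.

        For \(t\in X'\), let \(g_t\) be the function from \(\delta\) to \(\delta\) defined by this formula with \(t\) in place of \(a'\), or the empty function if
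        the formula defines no such function. Let \(R'(t,\beta,\beta') = g_t\restriction\beta\). Applying Lemma \ref{lma:extension} to \((\tau,X',*')\) and \(R'\),
        we obtain a frame of height \(\delta\). It remains a frame when its height is lowered to \(\alpha' = |\delta|\).
    \end{proof}
\end{thm}

\section{Universal extenders}
In this paper, an \textit{extender} is an elementary embedding, possibly the identity,
\[E : (P(\eta),\in,\Gamma)\to(P(\nu),\in,\Gamma)\]
where \(\eta\) and \(\nu\) are infinite cardinals and \(\Gamma\) is G\"odel's pairing function. We call \(\eta\) the \textit{width} of \(E\) and \(\nu\) its
\textit{length}; note that \(\eta\leq\nu\). Extenders belong to \(P^2(\Ord)\). Through \(\Gamma\), they act on relations and functions on \(\eta\), and they respect
composition and preimages. For each infinite cardinal \(\eta\), the map \(j^n\restriction P(\eta)\) is an extender.

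Suppose \(E\) has width \(\eta\) and \(\gamma\leq\eta\) is a limit cardinal. Let
\[Z(E,\gamma) = \{E(f)(\xi) : \mu<\gamma,\ f : \mu\to\eta,\ \xi<E(\mu)\}\]
and let \(\iota\) be the increasing enumeration of this set. For \(A\subseteq\eta\), define
\[E_\gamma(A) = \iota^{-1}[E(A)]\]
Thus \(E_\gamma\) is the ultrapower map associated to the part of \(E\) below \(\gamma\).

\begin{lma}\label{lma:lower}
    The function \(E_\gamma\) is obtained uniformly from \(\eta\) and the restriction of \(E\) to the bounded subsets of \(\gamma\).
    \begin{proof}
        We have \(E(f)(\xi)\leq E(f')(\xi')\) if and only if \((\xi,\xi')\) belongs to \(E(\{(x,x') : f(x)\leq f'(x')\})\), and
        \(E(f)(\xi)\in E(A)\) if and only if \(\xi\in E(f^{-1}[A])\). In both cases, \(E\) is applied to a bounded subset of \(\gamma\).
        The first equivalence determines \(\iota^{-1}(E(f)(\xi))\) from \((f,\xi)\), and the second then determines \(E_\gamma(A)\).
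    \end{proof}
\end{lma}

\begin{defn}
    Suppose \(\gamma\) is a limit cardinal. An extender \(Q\) of width \(\eta\geq\gamma\) is \textit{\(\gamma\)-universal} if for every extender \(E\) of width at least
    \(\gamma\) and length at most \(\eta\), and every \(\xi\) less than the length of \(E\), there is an ordinal \(\zeta\) less than the length of \(Q\) such that for all \(A\in\dom(E)\),
    \[\xi\in E(A)\iff\zeta\in Q(E_\gamma(A))\]
\end{defn}
In other words, every ultrafilter derived from \(E\) is the preimage under \(E_\gamma\) of an ultrafilter derived from \(Q\).
The following is our version of the factorization in \cite[Section 8]{Continuum}. By using the whole of \(E_\gamma\) in place of a single
finest partition, we avoid any appeal to collection principles.

\begin{thm}\label{thm:factor}
    Suppose \(k = j^n\) for some \(n<\omega\), \(\gamma\) is a limit cardinal, \(\eta\geq\gamma\) is a cardinal, and \(u(\eta)<k(\gamma)\).
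    Then \(k\restriction P(\eta)\) is \(\gamma\)-universal.
    \begin{proof}
        Fix \(E\) and \(\xi\) as in the definition, and let \(\bar\eta\) be the width of \(E\). For \(x<k(\bar\eta)\), let \(s(x)\) be the least \(y\) such that
        \(x\) and \(y\) belong to the same sets \(k(A)\) for \(A\subseteq\bar\eta\). Then \(s\in C\), and for all \(A\subseteq\bar\eta\),
        \[s^{-1}[k(A)] = k(A)\]
        Distinct elements of \(\ran(s)\) give rise to distinct derived ultrafilters on \(\bar\eta\), so \(\ran(s)\) has cardinality \(\mu\leq u(\eta)<k(\gamma)\).
        Write \(s = f\circ g\) where \(g : k(\bar\eta)\to\mu\) and \(f : \mu\to k(\bar\eta)\).

        Let \(E' = k(E)\) and \(\xi' = k(\xi)\). The ordinal
        \[z = E'(s)(\xi') = E'(f)\big(E'(g)(\xi')\big)\]
        belongs to \(Z(E',k(\gamma))\). Let \(\zeta\) be its position in the increasing enumeration of this set. Then \(\zeta \leq z<k(\eta)\).
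        For all \(A\subseteq\bar\eta\), we have \(k(E_\gamma(A)) = E'_{k(\gamma)}(k(A))\), and therefore
        \begin{align*}
            \zeta\in k(E_\gamma(A))&\iff z\in E'(k(A))\\
            &\iff\xi'\in E'(s^{-1}[k(A)])\\
            &\iff\xi'\in E'(k(A))\\
            &\iff\xi\in E(A)\qedhere
        \end{align*}
    \end{proof}
\end{thm}

\section{The limit stages}
A \textit{tower} is an ordinal definable sequence \(\mathcal T = \langle(\alpha_i,X_i,*_i) : i<\delta\rangle\) of frames such that \(\delta\) is a limit ordinal and the heights
\(\alpha_i\) form a strictly increasing sequence of cardinals. The \textit{height} of \(\mathcal T\) is the limit cardinal \(\gamma = \sup_{i<\delta}\alpha_i\).
If \(\delta<\kappa\), then \(\mathcal T\) is invariant.

\begin{defn}\label{def:reach}
    \begin{itemize}
        \item Let \(\mathcal M_i\) be the closure under finite composition of the set of functions from \(P(\alpha_i)\) to itself that have the form
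        \(B\mapsto t*_iB\) for some \(t\in X_i\). We include the identity.
        \item An extender \(E\) is \textit{based on \(\mathcal T\)} if its width is at least \(\gamma\) and \(E\restriction P(\alpha_i)\in\mathcal M_i\) for all \(i<\delta\).
        \item For a cardinal \(\eta\geq\gamma\), let \(Y_\eta\) be the union of \(P(\eta)\) and the set of extenders of length at most \(\eta\) that are based on \(\mathcal T\).
        \item A limit cardinal \(\beta\geq\gamma\) is \textit{reachable from \(\mathcal T\)} if for each cardinal \(\eta\) with \(\gamma\leq\eta<\beta\), there is a \(\gamma\)-universal
        extender based on \(\mathcal T\) that has width \(\eta\) and length less than \(\beta\).
    \end{itemize}
\end{defn}
These definitions do not mention \(j\), so they make sense in \(C\) for sequences of triples that are not frames. The class of cardinals reachable from \(\mathcal T\)
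contains \(\gamma\) and is closed under suprema. Also, \(j^n\restriction P(\eta)\) is based on \(\mathcal T\) for every cardinal \(\eta\geq\gamma\).

Suppose \(\mathcal T\) has length \(\delta<\kappa\). Let \(\Pi = \prod_{i<\delta}X_i\), as computed in \(C\). Let \(a_i\) be the least base point of the \(i\)-th frame in the wellorder of the sets
ordinal definable from \(j\), and let \(\vec a = \langle a_i : i<\delta\rangle\). Then \(\vec a\) is ordinal definable from \(j\), and \(\vec a\in\Pi\) since \(C\) is rich.
For all \(\vec t\in\Pi\),
\begin{equation}\label{eq:product}
    j(\vec t\,) = \langle a_i*_it_i : i<\delta\rangle
\end{equation}

\begin{lma}\label{lma:control}
    Suppose \(\mathcal T\) is a tower of length \(\delta<\kappa\) and height \(\gamma\), and \(Q\) is a \(\gamma\)-universal extender of width \(\eta\) and length \(\nu\).
    Then \(j\restriction Y_\eta\) belongs to \(C\) and is obtained uniformly from \(\mathcal T\), \(\vec a\), \(Q\), \(j(Q)\), and \(j\restriction P(\nu)\).
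    \begin{proof}
        Since \(\eta\leq\nu\), we need only consider the extenders in \(Y_\eta\). Let \(E\) be one of these, let \(\bar\eta\) be its width, and let
        \(\ell = \langle E\restriction P(\alpha_i) : i<\delta\rangle\). By Lemma \ref{lma:lower}, \(E_\gamma = \Lambda(\bar\eta,\ell)\) for a fixed definable function \(\Lambda\).
        For \(\xi\) less than the length of \(E\), let \(s(\xi)\) be the least \(\zeta\) witnessing universality for \(E\) and \(\xi\). Then for all \(A\subseteq\bar\eta\),
        \[E(A) = \{\xi\in\dom(s) : s(\xi)\in Q(\Lambda(\bar\eta,\ell)(A))\}\]
        By elementarity, \(j(E)\) is given by the same formula in terms of \(j(Q)\), \(j(\bar\eta)\), \(j(\ell)\), and \(j(s)\).

        Since \(\bar\eta\leq\nu\) and \(s\subseteq\nu\times\nu\), both \(j(\bar\eta)\) and \(j(s)\) are computed by \(j\restriction P(\nu)\).
        Since \(\delta<\kappa\), \(j(\ell) = \langle j(\ell_i) : i<\delta\rangle\). Finally, if \(\ell_i\in\mathcal M_i\) is the composition of the functions associated to
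        \(t_1,\dots,t_m\in X_i\), then \(j(\ell_i)\) is the composition of those associated to \(a_i*_it_1,\dots,a_i*_it_m\). This holds for any such representation of \(\ell_i\),
        so \(j(\ell)\) is definable from \(\ell\), \(\mathcal T\), and \(\vec a\).
    \end{proof}
\end{lma}

\begin{thm}\label{thm:limit}
    Suppose \(\mathcal T\) is a tower of length \(\delta<\kappa\) and \(\beta\) is an invariant cardinal that is reachable from \(\mathcal T\).
    Then there is a frame of height \(\beta\), obtained uniformly from \(\mathcal T\) and \(\beta\).
    \begin{proof}
        Let \(\gamma\) be the height of \(\mathcal T\). In this proof, \(\eta\) ranges over the cardinals with \(\gamma\leq\eta<\beta\).
        Let \(Y = \bigcup_\eta Y_\eta\), an invariant subset of \(P^2(\Ord)\). (If \(\beta = \gamma\), then \(Y\) is empty.)
        Let \(H\) be the invariant function on \(\Pi\times Y^3\) obtained by evaluating the class function of Lemma \ref{lma:control} with first argument \(\mathcal T\),
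        taking the value \(\emptyset\) wherever that function is undefined.

        For each \(\eta\), there is a \(\gamma\)-universal extender \(Q\in Y\) of width \(\eta\), say of length \(\nu\). Then \(j(Q)\in j(Y) = Y\). Also
        \(j\restriction P(\nu)\in Y\), since it is based on \(\mathcal T\) and has length \(j(\nu)<\beta\). Hence
        \[j\restriction Y_\eta = H(\vec a,Q,j(Q),j\restriction P(\nu))\in\ran(H)\]
        In particular, each \(j\restriction Y_\eta\) belongs to \(C\cap P^3(\Ord)\). Since \(C\) is rich, the sequence of these functions belongs to \(C\),
        and therefore so does their union \(j\restriction Y\).

        Let \(\Phi\) be the set of functions \(f : Y\to Y\) in \(C\) such that \(f\restriction Y_\eta\in\ran(H)\) for all \(\eta\), and let
        \[X = (\Pi\times\Phi)\cup P(\beta)\]
        Then \(X\) is an invariant subset of \(P^3(\Ord)\). The pair \((\vec a,j\restriction Y)\) belongs to \(X\) and is ordinal definable from \(j\).
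        By Lemma \ref{lma:recognition}, it suffices to define \(j\restriction X\) from this pair.

        The action of \(j\) on \(\Pi\) is given by (\ref{eq:product}). Together with \(j\restriction Y\), this gives its action on \(\ran(H)\), since \(j(H(w)) = H(j(w))\).
        For \(f\in\Phi\), we have \(j(f\restriction Y_\eta) = j(f)\restriction Y_{j(\eta)}\), and so \(j(f) = \bigcup_\eta j(f\restriction Y_\eta)\).
        Finally, for \(B\subseteq\beta\), \(j(B)\) is the union of the sets \(a_i*_i(B\cap\alpha_i)\) for \(i<\delta\) and the sets \(j(B\cap\eta)\).
        The latter are given by \(j\restriction Y\).
    \end{proof}
\end{thm}

We now come to the reflection argument.

\begin{prp}\label{prp:reflection}
    Suppose \(\mathcal T = \langle(\alpha_i,X_i,*_i) : i<\kappa\rangle\) is a tower of height \(\gamma\) such that \(u(\alpha_i)\leq\alpha_{i+1}\) for all \(i<\kappa\).
    Let \(\theta = \sup_{n<\omega}j^n(\gamma)\). Then \(\theta>\gamma\), \(\theta\) is invariant, and for some limit ordinal \(\delta<\kappa\), \(\theta\) is reachable from
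    \(\mathcal T\restriction\delta\).
    \begin{proof}
        Each term of \(\mathcal T\) is invariant, so \(j(\mathcal T)\restriction\kappa = \mathcal T\). The heights in \(j(\mathcal T)\) continue to increase after stage \(\kappa\),
        and hence \(j(\gamma)>\gamma\). Clearly \(\theta\) is a limit cardinal and \(j(\theta) = \theta\).

        We claim that \(\theta\) is reachable from \(\mathcal T\). Fix a cardinal \(\eta\) with \(\gamma\leq\eta<\theta\), and fix \(n\) such that \(\eta<j^n(\gamma)\).
        Since \(\gamma\) is closed under \(u\), so is \(j^n(\gamma)\), and in particular \(u(\eta)<j^n(\gamma)\). By Theorem \ref{thm:factor}, \(j^n\restriction P(\eta)\) is
        \(\gamma\)-universal. It is based on \(\mathcal T\), and its length is \(j^n(\eta)<j^{2n}(\gamma)<\theta\). This proves the claim.

        Thus \(C\) satisfies that \(j(\theta)\) is reachable from \(j(\mathcal T)\restriction\delta\) for some limit ordinal \(\delta<j(\kappa)\), namely \(\delta = \kappa\).
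        The proposition follows by elementarity.
    \end{proof}
\end{prp}

\section{The inner model}
We first apply Proposition \ref{prp:reflection} to frames on which \(j\) acts trivially.

\begin{lma}\label{lma:base}
    There is a frame of height \(\lambda\).
    \begin{proof}
        For \(\alpha<\kappa\), \(j\) fixes \(P^2(\alpha)\) and each of its elements. So there is no \(\kappa\)-sequence \(\vec x\) of distinct elements of \(P^2(\alpha)\),
        since \(j(\vec x)_\kappa\) would repeat an earlier term of \(j(\vec x)\). It follows that \(\alpha^+\leq\kappa\) and \(u(\alpha)\leq\kappa\).

        Define \(\langle\alpha_i : i<\kappa\rangle\) by letting \(\alpha_0 = \omega\), letting \(\alpha_{i+1} = \max(\alpha_i^+,u(\alpha_i))\), and taking suprema at limits.
        By induction, each \(\alpha_i\) is at most \(\kappa\) and is invariant, so it is less than \(\kappa\). Let \(X_i = P(\alpha_i)\) and \(t*_ix = x\).
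        This defines a tower of length and height \(\kappa\). By Proposition \ref{prp:reflection}, \(\lambda\) is reachable from a proper initial segment of this tower.
        Now apply Theorem \ref{thm:limit}.
    \end{proof}
\end{lma}

\begin{prp}\label{prp:halt}
    There is a tower of length less than \(\kappa\) from which a proper class of cardinals is reachable.
    \begin{proof}
        Assume not. Fix a frame \(\mathbf F_0\) of height \(\lambda\), and define \(\mathbf F_i\) for \(i<\kappa\) by the following recursion in \(C\).
        Obtain \(\mathbf F_{i+1}\) from \(\mathbf F_i\) by the class function of Theorem \ref{thm:successor}. At a limit ordinal \(\delta\), let \(\beta_\delta\) be the largest
        cardinal reachable from \(\mathcal T_\delta = \langle\mathbf F_i : i<\delta\rangle\), and obtain \(\mathbf F_\delta\) from \(\mathcal T_\delta\) and \(\beta_\delta\) by the
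        class function of Theorem \ref{thm:limit}.

        By induction, each \(\mathbf F_i\) is defined and is a frame, and the heights are strictly increasing cardinals. Indeed, at a limit ordinal \(\delta<\kappa\), the sequence
        \(\mathcal T_\delta\) is definable from \(\mathbf F_0\) and \(\delta\), so it is a tower. By assumption, the cardinals reachable from it form a set. This set is nonempty and closed,
        so \(\beta_\delta\) exists, and \(\beta_\delta\) is invariant because it is definable from \(\mathcal T_\delta\).

        Therefore \(\langle\mathbf F_i : i<\kappa\rangle\) is a tower satisfying the hypothesis of Proposition \ref{prp:reflection}. Let \(\gamma\) be its height.
        The proposition gives a cardinal \(\theta>\gamma\) that is reachable from some \(\mathcal T_\delta\) with \(\delta<\kappa\). Then \(\theta\leq\beta_\delta\).
        But \(\beta_\delta\) is the height of \(\mathbf F_\delta\), so \(\beta_\delta<\gamma\), a contradiction.
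    \end{proof}
\end{prp}

\begin{thm}\label{thm:main}
    Suppose \(j : V\to M\) is a nontrivial elementary embedding and \(M\) is rich. Then there is an inner model \(N\) containing \(P(\Ord)\) such that
    \(j\restriction N : N\to N\) is elementary and \(j\restriction x\in N\) for all \(x\in N\).
    \begin{proof}
        Fix a tower \(\mathcal T\) as in Proposition \ref{prp:halt}, and let \(\gamma\) be its height. For every cardinal \(\eta\geq\gamma\), there is a \(\gamma\)-universal
        extender of width \(\eta\) based on \(\mathcal T\). Let
        \[\mathcal X = \Pi\cup\bigcup_{\eta\geq\gamma}Y_\eta\]
        and let \(N\) be the class of sets that are, in \(C\), hereditarily ordinal definable from finitely many elements of \(\mathcal X\).
        Since \(\mathcal X\) is definable from the ordinal definable set \(\mathcal T\), the usual argument for HOD shows that \(N\) is a model of ZF.
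        Clearly \(P(\Ord)\subseteq N\). Since \(N\) is definable from \(\mathcal T\) and \(j(\mathcal T) = \mathcal T\), \(j\) restricts to an elementary embedding from \(N\) to itself.

        It remains to show that \(j\restriction(N\cap V_\alpha)\in N\) for every ordinal \(\alpha\). By Replacement, for all sufficiently large cardinals \(\eta\), every element of \(N\cap V_\alpha\)
        is definable over some \(C\cap V_\xi\) with \(\xi<\eta\) from elements of \(\Pi\cup Y_\eta\). Fix such an \(\eta\). Since \(\eta\subseteq Y_\eta\), there is an ordinal definable
        partial function \(h\) from \((\Pi\cup Y_\eta)^{<\omega}\) onto \(N\cap V_\alpha\). By elementarity, \(j(h)\) is also ordinal definable, and for \(w\in\dom(h)\),
        \[j(h(w)) = j(h)(j(w))\]

        Fix a \(\gamma\)-universal extender \(Q\) of width \(\eta\) based on \(\mathcal T\), and let \(\nu\) be its length. By (\ref{eq:product}) and Lemma \ref{lma:control},
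        \(j\restriction(\Pi\cup Y_\eta)\) is definable from \(\mathcal T\), \(\vec a\), \(Q\), \(j(Q)\), and \(j\restriction P(\nu)\). The last four parameters belong to \(\mathcal X\).
        So \(j\restriction(N\cap V_\alpha)\) is ordinal definable from elements of \(\mathcal X\). Since it is a subset of \(N\), it belongs to \(N\).
    \end{proof}
\end{thm}

\begin{cor}\label{cor:equicon}
    The following statements are equiconsistent over NBG:
    \begin{enumerate}[(1)]
        \item There is a Reinhardt cardinal.
        \item There is an ultrafilter Reinhardt cardinal.
        \item There is a nontrivial elementary \(j : V\to M\) with \(M^{P(\alpha)}\subseteq M\) for all ordinals \(\alpha\).
        \item There is a nontrivial elementary \(j : V\to M\) with \(P^3(\Ord)\subseteq M\).
    \end{enumerate}
    \begin{proof}
        Clearly (1) implies the other statements, and (3) implies (2). Assume (2) or (4). By Lemma \ref{lma:rich}, we may take \(N\) as in Theorem \ref{thm:main}.
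        As in \cite{Inner}, equip \(N\) with the collection of all classes \(A\subseteq N\) such that \(A\cap x\in N\) for all \(x\in N\).
        By the reflection theorem, any class defined over \(N\) from finitely many such classes is again of this kind. Replacement is inherited from \(V\).
        So this structure satisfies NBG, and in it \(j\restriction N\) witnesses that \(\crit(j)\) is Reinhardt.
    \end{proof}
\end{cor}

\section{Questions}\label{section:questions}
Suppose only that \(j : V\to M\) is elementary and \(P^2(\Ord)\subseteq M\). Then \(j\) still restricts to an elementary embedding from \(L(P^2(\Ord))\) to itself.
Richness was used beyond this in just two places: to put the sequence \(\vec a\) into \(C\), and to put \(j\restriction Y\) into \(C\) in Theorem \ref{thm:limit}.
In both cases, the individual pieces belong to \(C\) and only the wellordered sequence of pieces is at issue. So the following form of Goldberg's question remains:
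\begin{qst}
    Does a weakly Reinhardt cardinal yield an inner model with a Reinhardt cardinal when no closure of the target model is assumed?
\end{qst}
The difficulty is that Lemma \ref{lma:control} uses a universal extender \(Q\) and its image \(j(Q)\) as parameters, and we see no way to choose these for infinitely many widths at once.
This suggests a question about Reinhardt embeddings themselves:
\begin{qst}
    If two elementary embeddings from \(V\) to itself agree on all sets of ordinals, must they agree on all extenders?
\end{qst}

\end{document}
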